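\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{openproblem}[theorem]{Open problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\pmm}{pm}

\title{A Kahn--Lov\'asz inequality for all matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_G(\lambda)$ be the generating polynomial of the matchings of a graph $G$, that is, the partition function of the monomer--dimer model. We prove that for every $\lambda>0$ and every graph $G$ without isolated vertices,
\[
M_G(\lambda)\le\prod_{v\in V(G)}M_{K_{d_v,d_v}}(\lambda)^{1/(2d_v)},
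\]
where $d_v$ is the degree of $v$. Equality holds exactly for disjoint unions of balanced complete bipartite graphs. At $\lambda=1$ this is a sharp bound on the number of matchings of a graph with a given degree sequence.

The limit $\lambda\to\infty$ is the Kahn--Lov\'asz bound on perfect matchings, and the regular case is a theorem of Davies, Jenssen, Perkins, and Roberts. As a corollary, a disjoint union of copies of $K_{d,d}$ and $K_{d+1,d+1}$ has more matchings than any other graph with the same numbers of vertices and edges.

The proof adapts the localization method behind the reverse Sidorenko inequality of Sah, Sawhney, Stoner, and Zhao.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Perfect matchings and the monomer--dimer model}

All graphs in this paper are finite and simple. Write $m_k(G)$ for the number of matchings with $k$ edges in $G$, write $\pmm(G)$ for the number of perfect matchings, and set
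\[
M_G(\lambda):=\sum_{k\ge0}m_k(G)\lambda^k .
\]
Thus $M_G(1)$ counts all matchings of $G$, including the empty one. We are concerned with three extremal questions.

\begin{question}\label{q:pm}
Given the degree sequence of $G$, how large can $\pmm(G)$ be?
\end{question}

\begin{question}\label{q:reg}
Given that $G$ is $d$-regular on $n$ vertices, how large can $M_G(\lambda)$ be?
\end{question}

\begin{question}\label{q:irreg}
Given the degree sequence of $G$, how large can $M_G(\lambda)$ be?
\end{question}

Question~\ref{q:reg} is a special case of Question~\ref{q:irreg}, and Question~\ref{q:pm} is its limit as $\lambda\to\infty$.

For bipartite graphs, Question~\ref{q:pm} goes back to Minc's conjecture on permanents. That conjecture was proved by Br\'egman~\cite{Bre}, and shorter proofs were found by Schrijver~\cite{Sch} and Radhakrishnan~\cite{Rad}. Kahn and Lov\'asz (unpublished; see \cite{AF,CR} for proofs) showed that every graph without isolated vertices satisfies
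\begin{equation}\label{eq:KL}
\pmm(G)\le\prod_{v\in V(G)}(d_v!)^{1/(2d_v)},
\end{equation}
where $d_v$ denotes the degree of $v$. This is tight for disjoint unions of \emph{balanced bicliques}, by which we mean the graphs $K_{d,d}$ with $d\ge1$, of possibly different sizes. Lee~\cite{Lee} recently obtained asymptotic analogs of \eqref{eq:KL} for factors other than perfect matchings.

Entropy arguments have not given sharp bounds once vertices may be left unmatched. Carroll, Galvin, and Tetali~\cite{CGT} gave bounds for regular graphs. Ilinca and Kahn~\cite{IK} bounded $m_k(G)$ in terms of an arbitrary degree sequence, and for $d$-regular graphs their bound is tight up to a factor $\exp(o_d(1)n)$. Question~\ref{q:reg} was then answered by Davies, Jenssen, Perkins, and Roberts~\cite{DJPR}. They used a linear program over local configurations to show that every $d$-regular graph on $n$ vertices satisfies
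\begin{equation}\label{eq:DJPR}
M_G(\lambda)\le M_{K_{d,d}}(\lambda)^{n/(2d)}.
\end{equation}

For independent sets, the corresponding step from regular to irregular graphs was conjectured by Kahn~\cite{Kahn} and carried out by Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ1}. For matchings, to our knowledge, no sharp bound containing both \eqref{eq:KL} and \eqref{eq:DJPR} has been proved, even for bipartite graphs. We prove such a bound, which answers Question~\ref{q:irreg}.

\begin{theorem}\label{thm:main}
Let $G$ be a graph without isolated vertices, and let $\lambda>0$. Then
\[
M_G(\lambda)\le\prod_{v\in V(G)}M_{K_{d_v,d_v}}(\lambda)^{1/(2d_v)} .
\]
Equality holds if and only if $G$ is a disjoint union of balanced bicliques.
\end{theorem}

In particular, the number of matchings of $G$ is at most
\[
\prod_{v\in V(G)}\Biggl(\,\sum_{j=0}^{d_v}\binom{d_v}{j}^2j!\Biggr)^{1/(2d_v)} .
\]
If the number of vertices of degree $d$ is divisible by $2d$ for each $d$, then Theorem~\ref{thm:main} identifies the unique maximizer in Question~\ref{q:irreg}. Every degree distribution with rational proportions occurs in this way, so the bound is best possible for each of them.

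Dividing by $\lambda^{|V(G)|/2}$ and letting $\lambda\to\infty$ recovers \eqref{eq:KL}. Our proof uses neither \eqref{eq:KL} nor \eqref{eq:DJPR}, so it gives new proofs of both.

\subsection{Prescribing only the number of edges}

The logarithm of the factor contributed by a vertex in Theorem~\ref{thm:main} turns out to be a strictly concave function of its degree. We can therefore replace the degree sequence by much weaker information.

\begin{corollary}\label{cor:edges}
Let $d\ge1$ be an integer and let $\lambda>0$.
\begin{enumerate}
\item[(a)] Inequality \eqref{eq:DJPR} holds for every $n$-vertex graph of average degree at most $d$.
\item[(b)] Let $H$ be a disjoint union of copies of $K_{d,d}$ and $K_{d+1,d+1}$. If $G$ has the same numbers of vertices and edges as $H$, then $M_G(\lambda)\le M_H(\lambda)$, with equality only if $G\cong H$.
\end{enumerate}
\end{corollary}

For the opposite problem, of minimizing the number of matchings given the numbers of vertices and edges, see Keough and Radcliffe~\cite{KR}.

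\subsection{Matchings of a given size}

The Upper Matching Conjecture of Friedland, Krop, and Markstr\"om~\cite{FKM} asserts that \eqref{eq:DJPR} holds coefficient by coefficient when $2d$ divides $n$. It was proved up to a factor $O(\sqrt n)$ in \cite{DJPR}, and exactly for $n$ large in terms of $d$ by Davies, Jenssen, and Perkins~\cite{DJP}. Theorem~\ref{thm:main} extends the first of these results to irregular graphs.

\begin{corollary}\label{cor:size}
Let $H$ be a disjoint union of balanced bicliques on $n\ge2$ vertices, and let $G$ have the same degree sequence as $H$. Then $m_k(G)\le3\sqrt n\,m_k(H)$ for every $k$.
\end{corollary}

We do not settle the Upper Matching Conjecture itself. It is the regular case of the following problem.

\begin{openproblem}
Can the factor $3\sqrt n$ be removed from Corollary~\ref{cor:size}?
\end{openproblem}

\subsection{Relation to previous work}

The strategy comes from the proof of the reverse Sidorenko inequality by Sah, Sawhney, Stoner, and Zhao~\cite{SSSZ}. They take as induction hypothesis a product bound for irregular graphs that is tight on the whole family of extremal graphs. After a deletion, the factors far from the deleted vertex cancel; this is their first localization. H\"older's inequality then breaks what remains into pieces; this is their second localization. Each piece is handled by a convexity property of the extremal partition functions. We follow the same outline and keep their names for its steps.

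Their theorem concerns models with spins on the vertices, and its direct analog for matchings is false. That analog would bound $M_G(\lambda)$ by $\prod_{uv\in E(G)}M_{K_{d_u,d_v}}(\lambda)^{1/(d_ud_v)}$. The path with three edges has $5$ matchings, while this product equals $3\cdot7^{1/4}<5$ at $\lambda=1$.

Two changes are therefore made. First, we delete both ends of an edge and sum over all edges, instead of deleting one vertex of maximum degree. This preserves the family of balanced bicliques, and it computes the derivative of $M_G$. Schrijver's induction~\cite{Sch} also uses all edge deletions at once, and integrating a bound on a derivative in $\lambda$ is familiar from \cite{DJPR}. Second, the second localization uses weights that depend on the degrees and on $\lambda$. They are chosen so that the inequality at each vertex becomes $(1+z)e^{-z}\le1$. The construction of these weights is the main new ingredient. The same elementary inequality has been used to prove weakened forms of Br\'egman's bound by induction; see Huber~\cite{Hub}.

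\subsection*{Organization}
Section~\ref{sec:toy} illustrates the method on a weak form of \eqref{eq:KL}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:cor} deduces the two corollaries.

\section{A toy calculation}\label{sec:toy}

Let $h_d:=1+\frac12+\dots+\frac1d$, with $h_0=0$. As a warm-up, we show that every graph satisfies
\begin{equation}\label{eq:toy}
\pmm(G)\le\Psi_G:=\prod_{v\in V(G)}e^{(h_{d_v}-1)/2}.
\end{equation}
This is weaker than \eqref{eq:KL} by a bounded factor per vertex. Nothing in this section is needed later.

We use induction on the number $n$ of vertices. We may assume that $n>0$ and that $G$ has no isolated vertex. Counting perfect matchings with one marked edge gives
\[
\frac n2\,\pmm(G)=\sum_{uv\in E(G)}\pmm(G-u-v),
\]
so it is enough to show that $\sum_{uv\in E(G)}\Psi_{G-u-v}/\Psi_G\le n/2$.

\smallskip
\noindent\textbf{First localization.}
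In the ratio $\Psi_{G-u-v}/\Psi_G$, only $u$, $v$, and their neighbors contribute. A vertex of degree $d$ that loses $c$ neighbors has $h_d-h_{d-c}\ge c/d$. Put $y_u:=\sum_{x\in N(u)}1/d_x$, where $N(u)$ is the neighborhood of $u$. Since $h_{d-1}\ge\log d$,
\[
\frac{\Psi_{G-u-v}}{\Psi_G}
\le\exp\Bigl(\frac{1-h_{d_u-1}-y_u}{2}+\frac{1-h_{d_v-1}-y_v}{2}\Bigr)
\le\sqrt{\frac{e^{1-y_u}\,e^{1-y_v}}{d_ud_v}} .
\]

\smallskip
\noindent\textbf{Second localization.}
We now use the AM--GM inequality to split each term between the two ends of its edge. The obvious split keeps $e^{1-y_u}$ with $1/d_u$ and leads to $\frac12\sum_ue^{1-y_u}$. This is useless: the $y_u$ have mean $1$, so that sum is at least $n/2$ by convexity. Instead we keep $e^{1-y_u}$ with the degree of the \emph{other} end:
\[
\sum_{uv\in E(G)}\sqrt{\frac{e^{1-y_u}\,e^{1-y_v}}{d_ud_v}}
\le\frac12\sum_{u}\sum_{v\in N(u)}\frac{e^{1-y_u}}{d_v}
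=\frac12\sum_uy_ue^{1-y_u}\le\frac n2 .
\]
The last step is $ye^{1-y}\le1$, applied at each vertex separately. This proves \eqref{eq:toy}.

\subsection*{Further complications}
The calculation worked because the weight $1/d$ in the AM--GM step happened to equal the increment $h_d-h_{d-1}$. In Theorem~\ref{thm:main} the increments have no simple form, and nothing may be lost on any balanced biclique. We show that suitable weights exist whenever the increments decrease, but no faster than $1/d$ does (Lemma~\ref{lem:local}). The true increments behave in this way for every $\lambda$, except possibly at degree one (Lemma~\ref{lem:sigma}). Degree one is handled by lowering the first increment.

\section{The inequality for matchings}\label{sec:proof}

Throughout this section $\lambda>0$, and a prime denotes the derivative in $\lambda$. Counting matchings with one marked edge gives
\begin{equation}\label{eq:deriv}
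M_G'=\sum_{uv\in E(G)}M_{G-u-v}.
\end{equation}

\subsection{Some inequalities for balanced bicliques}

Let $P_0:=1$ and, for $d\ge1$,
\[
P_d:=M_{K_{d,d}}(\lambda)=\sum_{j=0}^d\binom dj^2j!\,\lambda^j .
\]
By \eqref{eq:deriv}, $P_d'=d^2P_{d-1}$. We have $P_d=d!\,\lambda^dL_d(-1/\lambda)$, where $L_d$ is the Laguerre polynomial. The three-term recurrence for $L_d$ therefore reads
\begin{equation}\label{eq:laguerre}
P_{d+1}=\bigl(1+(2d+1)\lambda\bigr)P_d-d^2\lambda^2P_{d-1}\qquad(d\ge1).
\end{equation}

Set $\alpha_0:=0$ and $\alpha_d:=d\lambda P_{d-1}/P_d$ for $d\ge1$. If a matching of $K_{d,d}$ with $j$ edges is drawn with probability $\lambda^j/P_d$, then $\alpha_d$ is the probability that a given vertex is covered. In particular, $0<\alpha_d<1$ for $d\ge1$.

\begin{lemma}\label{lem:alpha}
For every $\lambda>0$, the sequence $(\alpha_d)_{d\ge0}$ is strictly increasing and strictly concave.
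\end{lemma}

\begin{proof}
Write $\xi:=1/\lambda$, $\beta_d:=1-\alpha_d$, and $D_d:=\alpha_{d+1}-\alpha_d=\beta_d-\beta_{d+1}$. Dividing \eqref{eq:laguerre} by $\lambda P_d$ gives
\begin{equation}\label{eq:alpha-rec}
\frac{d+1}{\alpha_{d+1}}=\xi+d+1+d\beta_d,
\qquad\text{that is,}\qquad
(d+1)\frac{\beta_{d+1}}{\alpha_{d+1}}=\xi+d\beta_d .
\end{equation}
This also holds for $d=0$, since $\alpha_1=1/(1+\xi)$.

Let $d\ge1$, and subtract the second identity at $d-1$ from the second identity at $d$. Since
\[
\frac{\beta_{d+1}}{\alpha_{d+1}}-\frac{\beta_d}{\alpha_d}=-\frac{D_d}{\alpha_d\alpha_{d+1}},
\]
the result is
\[
\frac{\beta_d}{\alpha_d}-\frac{(d+1)D_d}{\alpha_d\alpha_{d+1}}=\beta_d-(d-1)D_{d-1}.
\]
Multiplying by $\alpha_d$ and rearranging, we get
\begin{equation}\label{eq:D-rec}
\frac{d+1}{\alpha_{d+1}}\,D_d=\beta_d^2+(d-1)\alpha_dD_{d-1}.
\end{equation}
As $D_0=\alpha_1>0$, induction shows that every $D_d$ is positive. So $\alpha_d$ is strictly increasing and $\beta_d$ is strictly decreasing.

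For $d\ge1$, define $T_d>0$ by
\[
\frac1{T_d}:=\frac{\xi+2}{\beta_d^2}+\frac{2d-1}{\beta_d}.
\]
Then $T_d$ is strictly decreasing in $d$. By \eqref{eq:alpha-rec},
\[
\frac{d+1}{\alpha_{d+1}}-(d-1)\alpha_d=\xi+2+(2d-1)\beta_d=\frac{\beta_d^2}{T_d}>0 .
\]
Hence \eqref{eq:D-rec} can be written as a convex combination,
\[
D_d=(1-c_d)T_d+c_dD_{d-1},
\qquad\text{where }c_d:=\frac{(d-1)\alpha_d\alpha_{d+1}}{d+1}\in[0,1).
\]
For $d=1$ this gives $D_1=T_1<1/(\xi+2)<D_0$. If $d\ge2$ and $D_{d-1}\ge T_{d-1}$, then $D_{d-1}>T_d$, and so $T_d\le D_d<D_{d-1}$. By induction, $D_0>D_1>D_2>\cdots$.
\end{proof}

Next, set $f_0:=0$ and, for $d\ge1$,
\[
f_d:=\frac{\log P_d}{d},\qquad
\sigma_d:=f_d-f_{d-1},\qquad
w_d:=\frac{P_{d-1}}{P_d}.
\]
From the definitions and $P_d'=d^2P_{d-1}$, we have
\begin{equation}\label{eq:identities}
f_d'=d\,w_d=\frac{\alpha_d}{\lambda}
\qquad\text{and}\qquad
w_d=\exp\bigl(-f_d-(d-1)\sigma_d\bigr).
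\end{equation}

\begin{lemma}\label{lem:sigma}
For every $\lambda>0$, the following hold.
\begin{enumerate}
\item[(a)] $\sigma_d>\sigma_{d+1}>0$ for all $d\ge1$.
\item[(b)] $\sigma_d-\sigma_{d+1}<\dfrac1{d(d+1)}$ for all $d\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $f_d$ vanishes at $\lambda=0$, so \eqref{eq:identities} gives $f_d(\lambda)=\int_0^\lambda\alpha_d(t)\,dt/t$ for all $d\ge0$. By Lemma~\ref{lem:alpha}, every $\sigma_d$ is positive, and
\[
\sigma_d-\sigma_{d+1}=\int_0^\lambda\bigl(2\alpha_d(t)-\alpha_{d-1}(t)-\alpha_{d+1}(t)\bigr)\frac{dt}{t}
\]
is positive and increasing in $\lambda$. This proves (a), and it reduces (b) to the limit $\lambda\to\infty$.

For $d\ge1$ we have $f_d-\log\lambda\to a_d:=(\log d!)/d$. So for $d\ge2$ the limit of $\sigma_d-\sigma_{d+1}$ is $2a_d-a_{d-1}-a_{d+1}$. Let $u_j:=j\log(1+1/j)$, which increases with $j$ and is less than $1$. Let $\bar u$ be the mean of $u_1,\dots,u_{d-1}$. Since $\sum_{j<d}u_j=(d-1)\log d-\log(d-1)!$, we find
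\[
a_d-a_{d-1}=\frac{\bar u}{d}
\qquad\text{and}\qquad
a_{d+1}-a_d=\frac{(d-1)\bar u+u_d}{d(d+1)}.
\]
Therefore
\[
2a_d-a_{d-1}-a_{d+1}=\frac{2\bar u-u_d}{d(d+1)}<\frac1{d(d+1)},
\]
because $\bar u<u_d<1$.
\end{proof}

\subsection{The local inequality}

The next lemma supplies the weights for the second localization. Its inequality involves only the degree $a$ of one vertex and the degrees $b_1,\dots,b_a$ of its neighbors.

\begin{lemma}[Local inequality]\label{lem:local}
Let $s_1,s_2,\dots$ be real numbers with
\[
0\le s_d-s_{d+1}<\frac1{d(d+1)}\qquad\text{for all }d\ge1 .
\]
Then there are positive reals $\gamma_1,\gamma_2,\dots$ such that, for all positive integers $a$ and $b_1,\dots,b_a$,
\begin{equation}\label{eq:local}
\Biggl(\sum_{i=1}^a\frac{\gamma_{b_i}}{\gamma_a}\Biggr)\exp\Biggl(-\sum_{i=1}^a(s_{b_i}-s_a)\Biggr)\le a .
\end{equation}
If equality holds, then $s_{b_i}=s_a$ whenever $b_i<a$.
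\end{lemma}

\begin{proof}
Let $\delta_d:=s_d-s_{d+1}$, and define
\[
\gamma_1:=1,\qquad\gamma_{d+1}:=(1-d\delta_d)\gamma_d .
\]
We have $1-d\delta_d>d/(d+1)$. Hence every $\gamma_d$ is positive, and $d\gamma_d$ is strictly increasing in $d$. Also $\gamma_d-\gamma_{d+1}=d\gamma_d\delta_d$. For $b>a$ this gives
\[
\gamma_a-\gamma_b=\sum_{d=a}^{b-1}d\gamma_d\delta_d\ge a\gamma_a(s_a-s_b).
\]
For $b<a$ it gives
\[
\gamma_b-\gamma_a=\sum_{d=b}^{a-1}d\gamma_d\delta_d\le a\gamma_a(s_b-s_a),
\]
with equality only if $s_b=s_a$. Thus, for all $a$ and $b$,
\[
\frac{\gamma_b}{\gamma_a}\le1+a(s_b-s_a).
\]
Put $z:=\sum_i(s_{b_i}-s_a)$. Summing the last inequality over $b=b_1,\dots,b_a$ shows that the left-hand side of \eqref{eq:local} is at most $a(1+z)e^{-z}$, which is at most $a$. Equality in \eqref{eq:local} forces equality in each of the summed inequalities, and this gives the last assertion.
\end{proof}

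\subsection{Proof of the bound in Theorem~\ref{thm:main}}\label{sec:bound}

For any graph $G$, possibly with isolated vertices, define
\[
\Phi_G:=\exp\Biggl(\frac12\sum_{v\in V(G)}f_{d_v}\Biggr).
\]
Since $f_0=0$, isolated vertices affect neither $\Phi_G$ nor $M_G$. When there are none, $\Phi_G$ is the right-hand side in Theorem~\ref{thm:main}.

We prove that $M_G\le\Phi_G$ for all $\lambda>0$, by induction on the number of vertices. If $G$ has no edges, both sides equal $1$. We may therefore assume that $G$ has an edge and no isolated vertex. Both sides equal $1$ at $\lambda=0$, so it suffices to show that $M_G'\le\Phi_G'$ for every $\lambda>0$.

Fix $\lambda>0$. By \eqref{eq:deriv} and the induction hypothesis,
\begin{equation}\label{eq:induction}
M_G'\le\sum_{uv\in E(G)}\Phi_{G-u-v}.
\end{equation}
By \eqref{eq:identities}, $\Phi_G'=\frac12\Phi_G\sum_ud_uw_{d_u}$. It thus remains to prove
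\begin{equation}\label{eq:goal}
\sum_{uv\in E(G)}\frac{\Phi_{G-u-v}}{\Phi_G}\le\frac12\sum_{u\in V(G)}d_uw_{d_u}.
\end{equation}
Degrees and neighborhoods below are always taken in $G$.

\smallskip
\noindent\textbf{First localization.}
Fix an edge $uv$. A vertex $x\notin\{u,v\}$ with $c\in\{0,1,2\}$ neighbors in $\{u,v\}$ contributes the factor $\exp\bigl(-\frac12(f_{d_x}-f_{d_x-c})\bigr)$ to $\Phi_{G-u-v}/\Phi_G$. This factor is $1$ when $c=0$. By Lemma~\ref{lem:sigma}(a), $f_{d_x}-f_{d_x-c}\ge c\,\sigma_{d_x}$, and the inequality is strict when $c=2$. Hence
\begin{equation}\label{eq:first}
\Bigl(\frac{\Phi_{G-u-v}}{\Phi_G}\Bigr)^2
\le\exp\Biggl(-f_{d_u}-\sum_{x\in N(u)\setminus\{v\}}\sigma_{d_x}\Biggr)
\exp\Biggl(-f_{d_v}-\sum_{x\in N(v)\setminus\{u\}}\sigma_{d_x}\Biggr).
\end{equation}

Define $s_1:=\sigma_2$ and $s_d:=\sigma_d$ for $d\ge2$. By Lemma~\ref{lem:sigma}, this sequence satisfies the hypothesis of Lemma~\ref{lem:local}, and $s_1<\sigma_1$. Using the formula for $w_d$ in \eqref{eq:identities}, the first factor on the right of \eqref{eq:first} equals
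\begin{equation}\label{eq:lower}
w_{d_u}\exp\Biggl(-\sum_{x\in N(u)\setminus\{v\}}(\sigma_{d_x}-\sigma_{d_u})\Biggr)
\le w_{d_u}\exp\Biggl(-\sum_{x\in N(u)\setminus\{v\}}(s_{d_x}-s_{d_u})\Biggr).
\end{equation}
Indeed, if $d_u=1$ then both sums are empty. If $d_u\ge2$, then $s_{d_u}=\sigma_{d_u}$ and $s_{d_x}\le\sigma_{d_x}$. The same bound holds with $u$ and $v$ interchanged.

For each vertex $u$, let
\[
z_u:=\sum_{x\in N(u)}(s_{d_x}-s_{d_u}).
\]
The sum on the right of \eqref{eq:lower} omits the term $s_{d_v}-s_{d_u}$ of $z_u$. The corresponding sum for $v$ omits the term $s_{d_u}-s_{d_v}$ of $z_v$. These two terms cancel, so
\begin{equation}\label{eq:edge}
\frac{\Phi_{G-u-v}}{\Phi_G}\le\sqrt{w_{d_u}e^{-z_u}\cdot w_{d_v}e^{-z_v}} .
\end{equation}

\smallskip
\noindent\textbf{Second localization.}
Let $\gamma_1,\gamma_2,\dots$ be the weights that Lemma~\ref{lem:local} provides for the sequence $(s_d)$. By \eqref{eq:edge} and the AM--GM inequality,
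\[
\frac{\Phi_{G-u-v}}{\Phi_G}
\le\frac12\Bigl(\frac{\gamma_{d_v}}{\gamma_{d_u}}\,w_{d_u}e^{-z_u}+\frac{\gamma_{d_u}}{\gamma_{d_v}}\,w_{d_v}e^{-z_v}\Bigr).
\]
Sum this over all edges and collect the terms belonging to each vertex. Applying \eqref{eq:local} at $u$, with $a=d_u$ and with $b_1,\dots,b_a$ the degrees of the neighbors of $u$, we obtain
\begin{equation}\label{eq:second}
\sum_{uv\in E(G)}\frac{\Phi_{G-u-v}}{\Phi_G}
\le\frac12\sum_{u\in V(G)}w_{d_u}\Biggl(\sum_{v\in N(u)}\frac{\gamma_{d_v}}{\gamma_{d_u}}\Biggr)e^{-z_u}
\le\frac12\sum_{u\in V(G)}d_uw_{d_u}.
\end{equation}
This is \eqref{eq:goal}, and the induction is complete. \qed

\subsection{The case of equality}

Both $M_G$ and $\Phi_G$ are multiplicative over components, and they agree on each $K_{d,d}$. So equality holds for disjoint unions of balanced bicliques.

Conversely, suppose that $M_G(\lambda_0)=\Phi_G(\lambda_0)$ for some $\lambda_0>0$. We show by induction on the number of vertices that every component of $G$ is a balanced biclique or an isolated vertex. As before, we may assume that $G$ has an edge and no isolated vertex.

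We showed above that $\Phi_G-M_G$ is nondecreasing in $\lambda$. It vanishes at $0$ and at $\lambda_0$, so it vanishes on $[0,\lambda_0]$. Fix $\lambda\in(0,\lambda_0)$. Then $M_G'=\Phi_G'$ at $\lambda$, so equality holds in \eqref{eq:induction}, \eqref{eq:first}, \eqref{eq:lower}, and \eqref{eq:second}. We draw three conclusions.

\begin{enumerate}
\item[(i)] For every edge $uv$, all components of $G-u-v$ are regular. This follows from equality in \eqref{eq:induction} and the induction hypothesis.

\item[(ii)] The graph $G$ is triangle-free, since \eqref{eq:first} is strict when $u$ and $v$ have a common neighbor.

\item[(iii)] Adjacent vertices have equal degrees. To see this, suppose that $x\in N(u)$ and $d_x<d_u$. Equality in \eqref{eq:local} at $u$ gives $s_{d_x}=s_{d_u}$. By Lemma~\ref{lem:sigma}(a), this forces $d_x=1$ and $d_u=2$. Let $v$ be the other neighbor of $u$. Since $s_1<\sigma_1$, inequality \eqref{eq:lower} is strict for the edge $uv$, a contradiction.
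\end{enumerate}

Let $C$ be a component of $G$. By (iii), it is $d$-regular for some $d\ge1$. Take an edge $uv$ of $C$. By (ii), $N(u)$ and $N(v)$ are disjoint independent sets. In $G-u-v$, the remaining vertices of $N(u)\cup N(v)$ have degree $d-1$, and all other vertices of $C$ have degree $d$. By (i), no edge joins these two groups. As $C$ is connected, $V(C)=N(u)\cup N(v)$. So $C$ is a $d$-regular bipartite graph with $d$ vertices on each side, that is, $C\cong K_{d,d}$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
By Lemma~\ref{lem:sigma}(a), the sequence $(f_j)_{j\ge0}$ is strictly concave and $\sigma_{d+1}>0$. So for every integer $j\ge0$,
\[
f_j\le f_d+(j-d)\sigma_{d+1},
\]
with equality exactly when $j\in\{d,d+1\}$. Let $G$ have $n$ vertices and $m$ edges. Summing over the vertices, we get
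\[
2\log M_G(\lambda)\le\sum_{v\in V(G)}f_{d_v}\le nf_d+(2m-dn)\sigma_{d+1}.
\]
If $2m\le dn$, the right-hand side is at most $nf_d$, which proves (a).

In (b), the right-hand side equals $2\log M_H(\lambda)$. If equality holds, then all degrees of $G$ lie in $\{d,d+1\}$. The number of vertices of each degree is then determined by $n$ and $m$, so $G$ and $H$ have the same degree sequence. By the equality case of Theorem~\ref{thm:main}, $G\cong H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:size}]
We use the standard passage from partition functions to coefficients, as in \cite{DJPR}. The claim is trivial for $k=0$ and for $k>n/2$, so let $1\le k\le n/2$.

The polynomial $M_H$ has degree $n/2$. By the Heilmann--Lieb theorem~\cite{HL}, all its roots are real and negative, so its coefficients are log-concave. Put $\lambda:=m_{k-1}(H)/m_k(H)$, and let $X$ be the random variable with
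\[
\mathbb P(X=j)=\frac{m_j(H)\lambda^j}{M_H(\lambda)}.
\]
By log-concavity, $k$ is a most likely value of $X$. Since the roots are real, $X$ is a sum of $n/2$ independent Bernoulli variables, and so its variance is at most $n/8$. By Chebyshev's inequality, $X$ lies in an interval of length $\sqrt{2n}$ with probability at least $3/4$. Hence, for $n\ge2$,
\[
\mathbb P(X=k)\ge\frac{3}{4(\sqrt{2n}+1)}\ge\frac1{3\sqrt n}.
\]
Theorem~\ref{thm:main} now gives
\[
m_k(G)\lambda^k\le M_G(\lambda)\le M_H(\lambda)\le3\sqrt n\,m_k(H)\lambda^k. \qedhere
\]
\end{proof}

\end{document}
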